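\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle#1\rangle}

\begin{document}

\title[Homogenization from block averages]{Sharp homogenization rates for deterministic elliptic operators with convergent block averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $-\operatorname{div}A\nabla$ be an elliptic system on $\R^d$ or $\Z^d$ with a fixed bounded measurable coefficient. Suppose that block averages, at scale $L$, of bounded functions depending on $A$ within distance $\rho$ converge at the rate $(\rho^\nu/L)^\beta$. We determine the resulting rate of homogenization in the operator norm on $L_2$. If $\nu<2$, it is $\e^\beta$ for $\beta<1$ and $\e$ for $\beta>1$. If $\nu\ge2$, it is $\exp(-\alpha|\ln\e|^{\ln2/\ln\nu})$, which is not algebraic for $\nu>2$. Examples on $\R^d$ show that the rates and the threshold $\nu=2$ are sharp. For random walks among deterministic conductances we obtain a rate in the invariance principle, which answers a question of Biskup under this uniform form of his hypothesis. The results apply to linearly repetitive media and to self-similar tilings.
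\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a bounded, uniformly elliptic coefficient on $\R^d$, and let $\A^\e=-\Div A(x/\e)\nabla$. Homogenization replaces $\A^\e$, for small $\e$, by an operator $\A^0$ with a constant coefficient. We measure the error by
\[
E(\e)=\|(\A^\e+I)^{-1}-(\A^0+I)^{-1}\|_{L_2\to L_2}.
\]
For periodic $A$ this is of order $\e$, see \cite{BSu03} and \cite{ZhP05}. Rates are also known for almost periodic $A$ (\cite{Koz78}, \cite{AGK16}, \cite{ShZ18}, \cite{NWXZ26}), and for random $A$ under quantitative mixing assumptions (\cite{Yu86}, \cite{AS16}, \cite{GO15}, \cite{AKM17}, \cite{AK22}).

Many explicit media belong to none of these classes. A self-similar tiling is far from independent at large distances, and yet it can be weakly mixing \cite{So97}, which rules out almost periodicity. What one does know about such a medium is how fast the frequencies of its patterns converge.

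Biskup \cite{Bi23} showed that this kind of information is enough for the qualitative theory. A random walk among fixed elliptic conductances on $\Z^d$ obeys an invariance principle if block averages of local functions converge and the limit is ergodic. He asked \cite[Problem~8.7]{Bi23} for a rate in the invariance principle, given a polynomial rate for the block averages.

To make the question precise, one has to say how the given rate depends on the block and on the function. Cubes centered at the origin do not detect that a medium consists of two different half-spaces, so we require uniformity in the position of the block. We also let the constant grow polynomially with the range of the function. Thus, for each $f$ with $|f|\le1$ whose value at a point depends only on $A$ within distance $\rho\ge1$, we assume that
\begin{equation}\label{block}
\Bigl|L^{-d}\int_{x+[0,L)^d}f-\av f\Bigr|\le K\Bigl(\frac{\rho^\nu}{L}\Bigr)^\beta\qquad\text{for all }x\text{ and }L\ge1,
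\end{equation}
with some number $\av f$. Here $\beta>0$ and $\nu\ge1$. In fact a smoothed form of \eqref{block} suffices, and in that form $\beta$ may exceed $1$. This is an assumption about ordered media: typical i.i.d.\ samples do not satisfy it.

We prove that, for possibly non-symmetric systems on $\R^d$ or $\Z^d$,
\begin{equation}\label{rates}
E(\e)\le C\begin{cases}
\e^\beta,&\nu<2,\ \beta<1,\\
\e\ln^{1/2}(e+1/\e),&\nu<2,\ \beta=1,\\
\e,&\nu<2,\ \beta>1,\\
\exp(-\alpha|\ln\e|^{\ln2/\ln\nu}),&\nu\ge2,
\end{cases}
\end{equation}
for some $\alpha>0$, see Theorem~\ref{main}. Corollary~\ref{walk} gives the corresponding rates for random walks. So for $\nu<2$ a medium homogenizes as fast as its patterns equidistribute, up to the periodic rate $\e$. On $\R^d$, the first line of \eqref{rates} is attained (Theorem~\ref{low1}), and so is the last (Theorem~\ref{low2}). In particular, there is a two-phase medium with no algebraic rate of homogenization in which the block averages of every local function converge at the rate $1/L$. Some control of the dependence on $\rho$ is therefore necessary.

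Linearly repetitive media satisfy \eqref{block} with $\nu=1$, and hence have an algebraic rate. For a self-similar tiling with expansion $\lambda$ we obtain every exponent below $\min\{1,d-\log_\lambda|\lambda_2|\}$, where $\lambda_2$ is the second eigenvalue of the substitution matrix. This is optimal when $|\lambda_2|>\lambda^{d-1}$ and the eigenvalues of that modulus are semisimple. Rates for pattern frequencies in these classes were found in \cite{LP03}, \cite{ACG11} and \cite{BSo13}, and invariance principles on the Penrose tiling in \cite{Te10} and \cite{BT13}. We know of no earlier homogenization rate for either class.

The proof rests on a quadratic inequality for the size $\omega(R)$ of the corrector at scale $R$:
\[
\omega(L)\le C\omega(R)^2+C(R^\nu/L)^{\min\{\beta,1/2\}},\qquad R\le L.
\]
One step doubles $|\ln\omega|$ and, roughly, multiplies $\ln R$ by $\nu$. This explains the threshold.

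Several tools come from the random setting. Approximately local correctors, the homogenization commutator and a qualitative first step are used in \cite{GO15}, see also \cite{DGO20}. Improving an exponent by means of quadratic errors is the method of \cite{AKM17}. Steklov smoothing entered homogenization in \cite{ZhP05}. As in \cite{Se23}, we estimate the resolvents by pairing with a dual solution, and we use the equation for the flux in place of a potential for it.

\section{Notation}

The symbol $\X$ stands for $\R^d$ with Lebesgue measure or $\Z^d$ with counting measure. On $\Z^d$, $\nabla_ju=u(\cdot+e_j)-u$. In both cases $\Div=-\nabla^*$ and
\[
\nabla(\phi u)=\phi\nabla u+\nabla\phi\otimes u,
\]
where on $\Z^d$ the $j$th row of the last term means $(\nabla_j\phi)\,u(\cdot+e_j)$. The dot product is bilinear, and $\top$ denotes transposition. We set $Q_\rho(x)=\{y\in\X:|y-x|_\infty\le\rho\}$ and $Q_\rho=Q_\rho(0)$. Unless stated otherwise, $r$, $R$ and $L$ run over $1,2,4,\dots$

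We use the uniformly local norms
\begin{gather*}
\|F\|_R=\sup_x|Q_R|^{-1/2}\|F\|_{L_2(Q_R(x))},\\
\|F\|_{-1,R}=\inf\{\|g\|_R+R^{-1}\|h\|_R:F=g+\Div h\}.
\end{gather*}
Note that $\|F\|_L\le C\|F\|_R$ for $L\ge R/2$, and that convolution with a probability measure does not increase these norms.

Let $S_Rf(x)=R^{-d}\int_{[0,R)^d}f(x+z)\,dz$ be the Steklov average, and let $P_R=(S_RS_R^*)^2$. The kernel $\phi_R$ of $P_R$ is an even probability density supported in $Q_{2R}$. It satisfies $|\nabla^k\phi_R|\le CR^{-d-k}$ for $k\le2$, and $\phi_R\ge cR^{-d}$ on $Q_{R/2}$. Its symbol is bounded below on $|\xi|\le1/R$ and is $O((R|\xi|)^{-1})$. Also $P_{2R}=\M_RP_R$, where $\M_R$ is convolution with an even probability measure on $Q_{2R}$.

Writing $f(x)-f(x+z)$ as an integral or a sum along a path, we get
\begin{equation}\label{K}
I-P_R=\Div\K_R,
\end{equation}
where $\K_R$ is convolution with a vector measure of total variation $O(R)$. Therefore, for $R\le L$,
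\begin{equation}\label{neg}
\begin{gathered}
\|F\|_{-1,L}\lesssim\|P_RF\|_L+(R/L)\|F\|_L,\\
\|(I-P_R)F\|_{-1,L}\lesssim(R/L)\|F\|_{-1,R}.
\end{gathered}
\end{equation}
If $\psi$ is supported in $Q_{4R}(x)$, then
\begin{equation}\label{dual}
\Bigl|\int F\cdot\psi\Bigr|\lesssim R^{d/2}\|F\|_{-1,R}\bigl(\|\psi\|_{L_2}+R\|\nabla\psi\|_{L_2}\bigr).
\end{equation}
In particular, $\|P_RF\|_{L_\infty}\lesssim\|F\|_{-1,R}$.

The constants in $\lesssim$, and those denoted by $c$ and $C$, depend only on $d$ and on the parameters $n$, $c_A$, $\beta$, $\nu$, $K$ introduced below. Finally, $\vartheta(\e)$ is $\e^\beta$, $\e\ln^{1/2}(e+1/\e)$ or $\e$, according as $\beta<1$, $\beta=1$ or $\beta>1$.

\section{Original operator}

Let $A$ be a measurable function on $\X$ whose values are linear maps of $\C^{d\times n}$, with
\begin{equation}\label{ell}
\operatorname{Re}A\xi\cdot\bar\xi\ge c_A|\xi|^2,\qquad|A|\le c_A^{-1}.
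\end{equation}
Set $\A=-\Div A\nabla$. Objects built from $A^\top$ in place of $A$ carry the superscript $+$.

\begin{lem}\label{energy}
If $\|g\|_R$ and $\|h\|_R$ are finite, then $R^{-2}u+\A u=R^{-1}g+\Div h$ has a unique solution with $\|u\|_R+\|\nabla u\|_R<\infty$. For every $x$,
\[
\int(R^{-2}|u|^2+|\nabla u|^2)e^{-c|y-x|/R}\,dy\lesssim\int(|g|^2+|h|^2)e^{-c|y-x|/R}\,dy.
\]
In particular, $R^{-1}\|u\|_R+\|\nabla u\|_R\lesssim\|g\|_R+\|h\|_R$.
\end{lem}

\begin{proof}
Test the equation with $\bar ue^{-c|y-x|/R}$. For small $c$, the term containing the gradient of the weight is absorbed. This gives the estimate and uniqueness. Existence follows by truncating $g$ and $h$.
\end{proof}

Write $x\sim_\rho y$ if $A(x+\cdot)=A(y+\cdot)$ almost everywhere on $Q_\rho$. A bounded measurable function $f$ is \emph{$\rho$-local} if $f(x)=f(y)$ whenever $x\sim_\rho y$. We assume throughout that there are $\beta>0$, $\nu\ge1$ and $K$ such that, for every $\rho\ge1$ and every $\rho$-local $f$ with $|f|\le1$,
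\begin{equation}\label{H}
\|P_Lf-\av f\|_{L_\infty}\le K(\rho^\nu/L)^\beta\qquad\text{for all }L,
\end{equation}
with some number $\av f$. Clearly \eqref{block} implies \eqref{H}. We may always decrease $\beta$, at the cost of replacing $K$ with $\max\{K,2\}$. Periodic coefficients satisfy \eqref{H} with $\beta=4$ and $\nu=1$.

Correctors are local only up to exponentially small errors. Call $F$ \emph{almost $R$-local} if $\|F\|_R\lesssim1$ and
\[
R^{-d/2}\|F(x+\cdot)-F(y+\cdot)\|_{L_2(Q_{2R})}\lesssim e^{-ck}\qquad\text{whenever }x\sim_{kR}y,\ k\ge1.
\]
With this $c$, set
\[
H(\eta)=\sum_{k\ge1}k^{\nu\beta}\min\{\eta,e^{-ck}\}.
\]
The function $H$ is nondecreasing, $H(C\eta)\lesssim H(\eta)$, and $\eta\lesssim H(\eta)\lesssim\eta\ln^{\nu\beta+1}(e+1/\eta)$ for $\eta\lesssim1$.

\begin{lem}\label{mean}
Let $F$ be almost $R$-local, or a product of two such functions, and let $\eta=\|P_RF\|_{L_\infty}$. Then there is a constant $\av F$ such that, for $L\ge R$,
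\begin{gather}
\|P_LF-\av F\|_{L_\infty}\lesssim R/L+R^{\nu\beta}L^{-\beta},\label{mean1}\\
\|P_RF-\av F\|_{-1,L}\lesssim H(\eta)\min\{1,R^{\nu\beta}\vartheta(1/L)\}.\label{mean2}
\end{gather}
\end{lem}

\begin{proof}
We may suppose that $F$ is real and scalar. The function $f=P_RF$ is continuous, and $|f(x)-f(y)|\lesssim e^{-ck}$ if $x\sim_{kR}y$. Let $f_k(x)=\sup\{f(y):y\sim_{kR}x\}$. The relation $\sim_{kR}$ is closed, so $\{f_k>t\}$ is the projection of a $\sigma$-compact set, and $f_k$ is measurable. It is $kR$-local, $|f_k|\le\eta$ and $|f_k-f|\lesssim e^{-ck}$.

Apply \eqref{H} to each term of $f=f_1+\sum_k(f_{k+1}-f_k)$. This gives a constant $\av F$ with
\[
\|P_rf-\av F\|_{L_\infty}\lesssim H(\eta)R^{\nu\beta}r^{-\beta}\qquad\text{for all }r.
\]
Since $P_L(F-f)=P_L\Div\K_RF=O(R/L)$, we obtain \eqref{mean1}. The bound \eqref{mean2} follows from Lemma~\ref{app} and $|f-\av F|\le2\eta$.
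\end{proof}

\section{Effective operator}

For $\xi\in\C^{d\times n}$, let $N_R\xi$ be the solution, in the sense of Lemma~\ref{energy}, of
\begin{equation}\label{cell}
R^{-2}N_R\xi=\Div q_R\xi,\qquad q_R=A(I+\nabla N_R).
\end{equation}
Then $R^{-1}\|N_R\|_R+\|\nabla N_R\|_R\lesssim1$.

If $x\sim_\rho y$, the difference $N_r(x+\cdot)-N_r(y+\cdot)$ solves the equation of Lemma~\ref{energy} at scale $r$, with coefficient $A(x+\cdot)$, with $g=0$ and with
\[
h=\bigl(A(x+\cdot)-A(y+\cdot)\bigr)\bigl(I+\nabla N_r(y+\cdot)\bigr).
\]
This $h$ vanishes on $Q_\rho$. The weighted estimate therefore shows that $r^{-1}N_r$, $\nabla N_r$ and $q_r$ are almost $R$-local whenever $r\le2R$. So these functions and their pairwise products have means, and we set
\[
A_R=\av{q_R}.
\]

Let $v$ be $N_r\xi'$, $N_r^+\xi'$ or the complex conjugate of one of them. Since $P_L\nabla v\to0$, we have $\av{\nabla v}=0$. Testing \eqref{cell} with $\phi_Lv$ and letting $L\to\infty$ gives
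\begin{equation}\label{test}
R^{-2}\av{N_R\xi\cdot v}+\av{q_R\xi\cdot\nabla v}=0.
\end{equation}
With $v=\overline{N_R\xi}$ this shows that $\operatorname{Re}A_R\xi\cdot\bar\xi\ge c_A|\xi|^2$, and clearly $|A_R|\lesssim1$. With $v=N_R^+\xi'$ it shows that
\[
A_R\xi\cdot\xi'=\av{A(\xi+\nabla N_R\xi)\cdot(\xi'+\nabla N_R^+\xi')}+R^{-2}\av{N_R\xi\cdot N_R^+\xi'},
\]
whence $A_R^+=A_R^\top$.

We shall prove that $A^0=\lim_{R\to\infty}A_R$ exists. The effective operator is $\A^0=-\Div A^0\nabla$, and the homogenization error is
\[
E(\e)=\|(I+\e^{-2}\A)^{-1}-(I+\e^{-2}\A^0)^{-1}\|_{L_2\to L_2},\qquad\e\in(0,1].
\]
On $\R^d$, a dilation turns this into the quantity in the introduction.

\section{Corrector}

We measure the corrector and its flux by
\[
\omega(R)=R^{-1}\|N_R\|_R+\|q_R-A_R\|_{-1,R}+R^{-1}\|N_R^+\|_R+\|q_R^+-A_R^+\|_{-1,R}.
\]
Thus $\omega\lesssim1$. The next lemma is the source of all the quadratic estimates.

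\begin{lem}\label{key}
If $w$, $\nabla w$ and $\A w$ are locally in $L_2$, then for every $x$
\[
\bigl|P_R\bigl((A-A_R)\nabla w\bigr)(x)\bigr|^2\lesssim\omega(R)^2R^{-d}\int_{Q_{5R}(x)}\bigl(|\nabla w|^2+R^2|\A w|^2\bigr).
\]
\end{lem}

\begin{proof}
We may assume that $w$ has zero mean on $Q_{5R}(x)$. Fix $\xi$ with $|\xi|=1$, and set $\phi=\phi_R(\cdot-x)$, $v=N_R^+\xi$ and $F=(q_R^+-A_R^+)\xi$. Then $\Div F=R^{-2}v$ and
\[
\xi\cdot(A-A_R)\nabla w=F\cdot\nabla w-\nabla v\cdot A\nabla w.
\]
Multiplying by $\phi$ and integrating by parts in both terms, we find
\begin{align*}
\int\phi\,\xi\cdot(A-A_R)\nabla w={}&-R^{-2}\int\phi\,v\cdot w-\int F\cdot(\nabla\phi\otimes w)\\
&-\int\phi\,v\cdot\A w+\int(\nabla\phi\otimes v)\cdot A\nabla w.
\end{align*}
Estimate the second integral by \eqref{dual}, and the others by $\|v\|_R\le R\omega(R)$. The Poincar\'e inequality for $w$ completes the proof.
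\end{proof}

Define the commutator
\[
\Xi_R=(A-A_R)(I+\nabla N_R).
\]
It is almost $R$-local and has zero mean.

\begin{lem}\label{control}
We have $\omega(L)\lesssim\|\Xi_L\|_{-1,L}+\|\Xi_L^+\|_{-1,L}$.
\end{lem}

\begin{proof}
Since $q_L-A_L=\Xi_L+A_L\nabla N_L$, equation \eqref{cell} reads
\[
L^{-2}N_L-\Div A_L\nabla N_L=\Div\Xi_L.
\]
Write $\Xi_L=g-\sum_j\nabla_j^*h_j$. Let $u_0$ and $u_j$ solve this constant coefficient equation with $g$ and $h_j$, respectively, in place of $\Xi_L$. Tempered solutions are unique, so $N_L=u_0-\sum_j\nabla_j^*u_j$. Lemma~\ref{energy} gives $L^{-1}\|N_L\|_L\lesssim\|g\|_L+L^{-1}\|h\|_L$. It remains to note that $\|\nabla N_L\|_{-1,L}\lesssim L^{-1}\|N_L\|_L$ and to argue in the same way for $A^\top$.
\end{proof}

\begin{lem}\label{two}
Let $r\le R\le L$, $w=N_L-N_R$ and $Z=\Xi_L-\Xi_R$. For any constant $B$,
\begin{equation}\label{w}
L^{-1}\|w\|_L+\|\nabla w\|_L\lesssim R^{-1}\|N_R\|_L+\|P_Rq_R-B\|_L.
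\end{equation}
Moreover,
\begin{gather}
|A_L-A_R|\lesssim\omega(R)^2,\label{AR}\\
\|Z\|_L\lesssim\omega(R),\qquad\|P_rZ\|_L\lesssim\omega(R)\bigl(\omega(r)+\omega(R)\bigr).\label{Z}
\end{gather}
If $L=2R$, then also $\|P_RZ\|_{L_\infty}\lesssim\omega(R)^2$.
\end{lem}

\begin{proof}
By \eqref{cell}, $L^{-2}w+\A w=(R^{-2}-L^{-2})N_R$. By \eqref{K} and \eqref{cell},
\[
R^{-2}N_R=\Div(R^{-2}\K_RN_R+P_Rq_R-B).
\]
So \eqref{w} follows from Lemma~\ref{energy}. With $B=A_R$, the right side of \eqref{w} is $O(\omega(R))$. Using the equation for $w$ again, we get $\|\nabla w\|_L+R\|\A w\|_L\lesssim\omega(R)$. Lemma~\ref{key} at scale $r$ now yields
\[
\bigl\|P_r\bigl((A-A_r)\nabla w\bigr)\bigr\|_L\lesssim\omega(r)\omega(R).
\]
The mean of $(A-A_R)\nabla w$ is $A_L-A_R$, so the case $r=R$ proves \eqref{AR}. In particular, $|A_R-A_r|\lesssim\omega(r)$. Now \eqref{Z} follows from
\[
Z=(A-A_R)\nabla w-(A_L-A_R)(I+\nabla N_L).
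\]
For the last assertion, use the pointwise bound of Lemma~\ref{key} in this identity.
\end{proof}

\section{Main results}

For $\nu<2$ let $\varkappa=\vartheta$. For $\nu\ge2$ let
\[
\varkappa(\e)=\exp(-\alpha|\ln\e|^\gamma),\qquad\gamma=\ln2/\ln\nu,
\]
where $\alpha\in(0,1]$ is provided by the following theorem.

\begin{thm}\label{main}
Suppose that \eqref{ell} and \eqref{H} hold. Then $A^0$ exists and, for all $\e\in(0,1]$ and all $R$,
\[
E(\e)\lesssim\varkappa(\e),\qquad\omega(R)\lesssim\varkappa(1/R),\qquad|A_R-A^0|\lesssim\varkappa(1/R)^2.
\]
The constants and $\alpha$ depend only on $d$, $n$, $c_A$, $\beta$, $\nu$ and $K$.
\end{thm}

Next, let $\X=\Z^d$ and $n=1$, and let $A(x)$ be the diagonal matrix of the positive conductances of the edges $(x,x+e_j)$. Let $X_t$ be the walk generated by $-\A$ and started at $x$. Its jump chain $Y_m$ is the discrete-time walk studied in \cite{Bi23}. Denote by $\pi(y)$ the sum of the conductances at $y$, and by $B_t$ a Brownian motion with covariance $2tA^0$.

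\begin{cor}\label{walk}
Under the hypotheses of Theorem~\ref{main}, the following hold uniformly in $x$, $t\ge2$ and $m\ge1$.
\begin{enumerate}
\item For every $1$-Lipschitz $f$ on $\R^d$,
\[
|\mathbf Ef(X_t)-\mathbf Ef(x+B_t)|\lesssim t^{1/2}\varkappa(t^{-1/2})\ln^{2+d/2}t.
\]
\item There is a coupling with
\[
\mathbf E\sup_{s\le t}|X_s-x-B_s|\lesssim t^{1/2}\varkappa(t^{-1/2})^{1/3}\ln^{2+d/2}t.
\]
\item The L\'evy--Prokhorov distance on $C([0,1];\R^d)$ between the laws of the linearly interpolated path $s\mapsto m^{-1/2}(Y_{ms}-x)$ and of $s\mapsto B_{s/\av\pi}$ is $O(\varkappa(m^{-1/2})^c)$.
\end{enumerate}
\end{cor}

The lower bounds concern scalar equations on $\R^d$. The first says that the rate $\e^\beta$ is attained whenever the medium itself averages no faster.

\begin{thm}\label{low1}
Let $\nu<2$ and $\beta<1$. Let $f$ be a real function with $|f|\le1$ that satisfies \eqref{H} when taken in the role of $A$, and suppose that
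\[
\limsup_{L\to\infty}L^\beta\|P_Lf-\av f\|_{L_\infty}>0.
\]
If $A=(1+tf)I$ with $t\ne0$ real and small enough, then $0<\limsup_{\e\to0}\e^{-\beta}E(\e)<\infty$.
\end{thm}

\begin{thm}\label{low2}
Let $d\ge2$, $\nu\ge2$ and $\alpha>0$. There is a two-valued function $a\colon\R^d\to[1,2]$ such that $A=aI$ satisfies \eqref{block} with $\beta=1$ and this $\nu$, while
\[
E(\e)\ge\exp(-\alpha|\ln\e|^\gamma)
\]
along a sequence $\e\to0$.
\end{thm}

Thus at $\nu=2$ the rate is still algebraic, but its exponent can be arbitrarily small even when $\beta=1$. For $\nu>2$ there may be no algebraic rate at all.

\section{Examples}

In this section $\X=\R^d$, and constants may also depend on the geometry of the medium. The arguments for pattern frequencies are essentially known, see \cite{LP03}, \cite{ACG11} and \cite{BSo13}. We give them because we need the dependence on $\rho$.

\subsection{Linearly repetitive media}

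Suppose that, for all $\rho\ge1$, $x$ and $y$, there is $x'\in Q_{C\rho}(y)$ with $x'\sim_\rho x$. Let $f$ be real and $\rho$-local with $|f|\le1$. Let $u(\ell)$ and $l(\ell)$ be the supremum and infimum of its averages over boxes with all sides at least $\ell$. By subdivision, it is enough to consider sides in $[\ell,2\ell]$.

Let $\ell\ge\rho$ and let $C_1$ be large. Any box with sides in $[C_1\ell,2C_1\ell]$ contains, at distance at least $\ell$ from its boundary, a translate of any given box with sides in $[\ell,2\ell]$, carrying the same values of $f$. The remainder splits into boxes with sides at least $\ell$. Hence
\[
u(C_1\ell)\le(1-c)u(\ell)+c\,l(\ell),\qquad c=(2C_1)^{-d}.
\]
So $u-l$ decreases by the factor $1-c$ at each step, and \eqref{block} holds with $\nu=1$ and some $\beta\in(0,1)$. By Theorem~\ref{main}, $E(\e)\lesssim\e^\beta$.

\subsection{Self-similar tilings}

Let $T_1,\dots,T_p$ be labeled polytopes and let $\lambda>1$. Suppose that each $\lambda T_i$ is dissected into translates of the $T_j$, with $M_{ij}$ copies of $T_j$, and that the matrix $M$ is primitive. A supertile of level $k$ is a translate of $\lambda^kT_i$ dissected $k$ times. Consider a tiling of $\R^d$ whose tiles group into nested supertiles of all levels. Let $A$ satisfy \eqref{ell} and be the same, up to translation, on all tiles of each type.

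The leading eigenvalue of $M$ is $\lambda^d$, with eigenvector $u=(|T_i|)_i$. Let $\lambda_2$ have the largest modulus among the other eigenvalues, and set $\beta_*=d-\log_\lambda|\lambda_2|\in(0,\infty]$.

\begin{cor}
We have $E(\e)\lesssim\e^\beta$ for every $\beta<\min\{1,\beta_*\}$. Suppose that $\beta_*<1$ and that the eigenvalues of modulus $|\lambda_2|$ are semisimple. Then $E(\e)\lesssim\e^{\beta_*}$, and this order is attained by a scalar coefficient that depends only on the type of the tile.
\end{cor}

\begin{proof}
In either case, $M^k=O(\lambda^{(d-\beta)k})$ on the invariant complement of $u$, with $\beta=\beta_*$ in the second case. Let $f$ be $\rho$-local with $|f|\le1$, and choose $k_0$ with $\lambda^{k_0}\asymp\rho$. For $k\ge k_0$, let $v_i^k$ be the integral of $f$ over some supertile of level $k$ and type $i$. Another choice changes $v_i^k$ by $O(\rho\lambda^{k(d-1)})$, since only points near the boundary matter. Therefore
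\[
v^{k+1}=Mv^k+O(\rho\lambda^{k(d-1)}),\qquad|v^{k_0}|\lesssim\rho^d.
\]
Solving this along $u$ and on its complement, and using $\beta<1$, we get
\[
\lambda^{-kd}v^k=\av fu+O\bigl((\rho\lambda^{-k})^\beta\bigr)
\]
for some number $\av f$.

In a cube of side $L\ge\rho$, take the maximal supertiles of level at least $k_0$. Those of level $k$ lie within $C\lambda^k$ of the boundary, so their total volume is $O(\lambda^kL^{d-1})$. The uncovered volume is $O(\rho L^{d-1})$. Summing over $\lambda^k\lesssim L$ gives \eqref{block} with $\nu=1$, and Theorem~\ref{main} gives the upper bounds.

Now let $Mv=\lambda_2v$ with $v_i\ne0$, and let $g=v_j/|T_j|$ on tiles of type $j$. The integral of $g$ over a supertile $T$ of level $k$ and type $i$ is $\lambda_2^kv_i$. Thus $\av g=0$, and this integral is of order $L^{d-\beta_*}$ for $L\asymp\lambda^k$. On the other hand,
\[
g=(I-P_1)g+\sum_{r<L}(I-\M_r)P_rg+P_Lg.
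\]
Moving $I-P_1$ and $I-\M_r$ onto the indicator of $T$, we obtain
\[
\Bigl|\int_Tg\Bigr|\lesssim L^{d-1}\Bigl(1+\sum_{r\le L}r\|P_rg\|_{L_\infty}\Bigr).
\]
As $\beta_*<1$, this excludes $\|P_rg\|_{L_\infty}=o(r^{-\beta_*})$. So Theorem~\ref{low1} applies to a multiple of the real or the imaginary part of $g$.
\end{proof}

For instance, take two colors of unit cubes and an integer $\lambda$. Replace each cube by a block of $\lambda^d$ cubes, $s\ge1$ of which have the opposite color. Then $\lambda_2=\lambda^d-2s$, and the resulting exponents $\beta_*$ are dense in $(0,1)$.

\section{Proof of the main results}

\subsection{Initial smallness}

We use a standard property of Hilbert spaces, their stability in the sense of \cite{KM81}. For each $\delta>0$ there is $M$ such that, among any $M$ pairs $(x_i,y_i)$ of vectors in the unit ball, some $i<j$ satisfy
\[
|(x_i,y_j)-(x_j,y_i)|\le\delta.
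\]
Indeed, otherwise an entrywise limit of Gram matrices would give infinite sequences for which the left side is at least $\delta$ for all $i<j$. Passing to weakly convergent subsequences and letting $j\to\infty$ and then $i\to\infty$, we reach a contradiction.

\begin{lem}\label{start}
We have $\omega(L)\to0$ as $L\to\infty$, at a rate depending only on $d$, $n$, $c_A$, $\beta$, $\nu$ and $K$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$. Choose $R_1=1<R_2<\dots$ with
\[
R_i/R_{i+1}+R_i^{\nu\beta}R_{i+1}^{-\beta}\le\eta^2.
\]
The form $\av{F\cdot\overline{F'}}$, summed over all components, is a semi-inner product on the span of the $q_{R_i}$ and $\nabla N_{R_i}$. By \eqref{test},
\[
b_{ij}:=\av{q_{R_i}\cdot\overline{\nabla N_{R_j}}}=-R_i^{-2}\av{N_{R_i}\cdot\overline{N_{R_j}}}.
\]
So $b_{ii}\le0$, and $|b_{ji}|\lesssim R_i/R_j\le\eta^2$ for $i<j$. By stability, there are $i<j\le M(\eta)$ with $|b_{ij}|\lesssim\eta^2$ as well. Ellipticity gives
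\[
c_A\av{|\nabla N_{R_i}-\nabla N_{R_j}|^2}\le\operatorname{Re}(b_{ii}+b_{jj}-b_{ij}-b_{ji}).
\]
Writing $R=R_j$, we conclude that
\[
\av{|\nabla N_{R_i}-\nabla N_R|^2}+R^{-2}\av{|N_R|^2}\lesssim\eta^2.
\]

Let $L\ge R_{M(\eta)+1}$. Since $\|F\|_L^2\lesssim\sup P_L|F|^2$, it follows from \eqref{mean1} that
\[
\|\nabla N_{R_i}-\nabla N_R\|_L+R^{-1}\|N_R\|_L\lesssim\eta.
\]
Put $B=A_{R_i}$. By \eqref{mean1} again, $|P_Rq_{R_i}-B|\lesssim\eta$, and hence $\|P_Rq_R-B\|_L\lesssim\eta$. Now \eqref{w} gives $L^{-1}\|N_L\|_L\lesssim\eta$ and $\|P_Rq_L-B\|_L\lesssim\eta$. Taking the mean in the last bound shows that $|A_L-B|\lesssim\eta$. Then \eqref{neg} yields $\|q_L-A_L\|_{-1,L}\lesssim\eta$. The same argument applies to $A^\top$.
\end{proof}

\subsection{The quadratic iteration}

Let $\beta_0=\min\{\beta,1/2\}$ and $R\le L$. By \eqref{neg} and \eqref{Z},
\[
\|\Xi_L-\Xi_R\|_{-1,L}\lesssim\omega(R)^2+R/L.
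\]
By \eqref{neg} and \eqref{mean2}, with $\beta_0$ in place of $\beta$, we have $\|\Xi_R\|_{-1,L}\lesssim(R^\nu/L)^{\beta_0}$. So Lemma~\ref{control} gives, with some $C_0\ge1$,
\begin{equation}\label{crude}
\omega(L)\le C_0\omega(R)^2+C_0(R^\nu/L)^{\beta_0}.
\end{equation}

Set $\delta_k=2^{-2^k}/(2C_0)$, so that $\delta_{k+1}=2C_0\delta_k^2$. By Lemma~\ref{start}, there is $R_0$ with $\omega(L)\le\delta_0$ for $L\ge R_0$. Let $R_{k+1}$ be the least power of two not smaller than $R_k^\nu\delta_k^{-2/\beta_0}$. By \eqref{crude} and induction, $\omega(L)\le\delta_k$ for $L\ge R_k$.

Since $\ln R_{k+1}\le\nu\ln R_k+C2^k$, the number $\ln R_k$ is $O(2^k)$, $O((k+1)2^k)$ or $O(\nu^k)$, according as $\nu<2$, $\nu=2$ or $\nu>2$. Therefore, for $L\ge4$,
\begin{equation}\label{first}
\omega(L)\lesssim\begin{cases}L^{-c},&\nu<2,\\ \exp(-c\ln L/\ln\ln L),&\nu=2,\\ \exp(-c\ln^\gamma L),&\nu>2.\end{cases}
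\end{equation}
This is the required bound on $\omega$ for $\nu>2$. By \eqref{AR}, in all cases $A^0$ exists and
\begin{equation}\label{A0}
|A_R-A^0|\lesssim\omega(R)^2.
\end{equation}

\subsection{The sharp exponent}

For $\nu\le2$ we pass through all the intermediate scales. Let $Z_R=\Xi_{2R}-\Xi_R$, so that $\Xi_L=\Xi_1+\sum_{R<L}Z_R$. Let $r$ be the largest power of two not exceeding $R^{1/2}$. By \eqref{neg} and \eqref{Z},
\[
\|Z_R\|_{-1,R}\lesssim\tilde\omega(R):=\omega(R)\bigl(\omega(R)+\omega(r)+R^{-1/2}\bigr).
\]
Split $Z_R$ into $(I-P_R)Z_R$ and $P_RZ_R$. The first part is estimated by \eqref{neg}. For the second we use \eqref{mean2}, since $Z_R$ is almost $R$-local, $\av{Z_R}=0$ and $|P_RZ_R|\lesssim\omega(R)^2$. Also $\|\Xi_1\|_{-1,L}\lesssim\vartheta(1/L)$. Lemma~\ref{control} then gives
\begin{equation}\label{fine}
\omega(L)\lesssim\vartheta(1/L)+\sum_{R<L}\Bigl(\frac RL\tilde\omega(R)+H\bigl(\omega(R)^2\bigr)\min\{1,R^{\nu\beta}\vartheta(1/L)\}\Bigr).
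\end{equation}

\emph{The case $\nu<2$.} Let $b=\min\{\beta,1\}$. If $\beta>1$, decrease it so that $1<\beta<2/\nu$, which does not change $\vartheta$. Then we can fix $\sigma\in(1,3/2)$ with $\sigma\nu\beta<2b$.

Suppose that $\omega(R)\lesssim\vartheta(1/R)^t$ for some $t\in(0,1]$, and let $t'=\min\{1,\sigma t\}$. We have
\[
R/L\le R^{b\sigma t}\vartheta(1/L)^{t'},\qquad\min\{1,R^{\nu\beta}\vartheta(1/L)\}\le R^{\nu\beta\sigma t}\vartheta(1/L)^{t'}.
\]
Up to powers of $\ln 2R$, we also have $\tilde\omega(R)\lesssim R^{-3bt/2}$ and $H(\omega(R)^2)\lesssim R^{-2bt}$. By the choice of $\sigma$, the resulting series over $R$ converge, and \eqref{fine} gives $\omega(L)\lesssim\vartheta(1/L)^{t'}$. By \eqref{first} we can start with some $t>0$, and after finitely many steps we reach $t=1$.

\emph{The case $\nu=2$.} We may assume that $\beta\le1/2$. Write $\omega_j=\omega(2^j)$. Let $J_0$ be large and let $\alpha=\min\{\beta/4,1/J_0\}$. We claim that
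\begin{equation}\label{crit}
\omega_j\le j^{-4}2^{-\alpha j}\qquad\text{for }j\ge J_0/4.
\end{equation}
For $j\le J_0$ this follows from \eqref{first}. Let $J>J_0$, assume the claim for $j<J$, and apply \eqref{fine} with $L=2^J$ and $R=2^j$.

The first term and the terms with $j<J/4$ add up to $O(2^{-\beta J/2})$. For $J/4\le j<J$ we have $\tilde\omega(2^j)=o(1)\omega_j$ as $J\to\infty$. So the terms with $\tilde\omega$ add up to $o(1)J^{-4}2^{-\alpha J}$. Each remaining term is at most
\[
Cj^{2-8}\,2^{-2\alpha j}\,2^{\alpha(2j-J)}=Cj^{-6}2^{-\alpha J}.
\]
Altogether $\omega_J\le o(1)J^{-4}2^{-\alpha J}$, where $o(1)$ does not depend on $\alpha$. This proves \eqref{crit} if $J_0$ is large enough.

We have now shown that $\omega(R)\lesssim\varkappa(1/R)$ for every $\nu$.

\subsection{The resolvents}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $G=(I+\e^{-2}\A)^{-1}$ and $G^0=(I+\e^{-2}\A^0)^{-1}$. If $w=Gf$ and $v=(G^0)^+g$, then
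\begin{equation}\label{id}
\int(G-G^0)f\cdot g=-\e^{-2}\int(A-A^0)\nabla w\cdot\nabla v.
\end{equation}

Let $L$ be the largest power of two not exceeding $1/\e$. For $R<L$, let $\Pi_R$ be the Fourier projection onto $1/(2R)<|\xi|\le1/R$. Let $\Pi_L$ correspond to $|\xi|\le1/L$, and $\Pi_{1/2}$ to $|\xi|>1$. On $\Z^d$ the frequencies are taken in $[-\pi,\pi]^d$. Put $\Pi_{\le R}=\sum_{1/2\le r\le R}\Pi_r$ and $\omega(1/2)=1$. We claim that
\begin{equation}\label{piece}
\|\Pi_R(G-G^0)\Pi_{\le R}\|\lesssim(\e R)^2\omega(R),\qquad1/2\le R\le L.
\end{equation}

Take $f=\Pi_{\le R}f$ and $g=\Pi_Rg$ of unit $L_2$-norm. For $R<L$ we have $|\int f\cdot\bar w|\lesssim R\|\nabla w\|_{L_2}$, and likewise for $g$ and $v$. So the energy inequality gives
\[
\|\nabla w\|_{L_2}+\|\nabla v\|_{L_2}\lesssim\e^2R.
\]
For $R=L$ this is the usual energy bound. In view of \eqref{id}, the case $R=1/2$ follows.

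For $R\ge1$, the symbol of $P_R$ is bounded below on the Fourier support of $v$. Hence $\nabla v=P_RV$ with $\|V\|_{L_2}\lesssim\e^2R$. Also $\|\A w\|_{L_2}\le2\e^2$. Lemma~\ref{key}, integrated in $x$, and \eqref{A0} give
\[
\bigl\|P_R\bigl((A-A^0)\nabla w\bigr)\bigr\|_{L_2}\lesssim\e^2R\,\omega(R).
\]
Inserting these bounds in \eqref{id} proves \eqref{piece}.

The same bound for $A^\top$ estimates $\Pi_{\le R}(G-G^0)\Pi_R$. Summing over $R$, we get
\[
E(\e)\lesssim\e^2+\sum_{R\le L}(\e R)^2\omega(R).
\]
In all cases
\begin{equation}\label{slow}
\varkappa(s\e)\lesssim s\varkappa(\e)\qquad\text{for }1\le s\le1/\e.
\end{equation}
So $\omega(R)\lesssim(\e R)^{-1}\varkappa(\e)$ and $\e\lesssim\varkappa(\e)$, and the theorem follows.
\end{proof}

\subsection{Random walks}

\begin{proof}[Proof of Corollary~\ref{walk}]
We use the heat kernel bound
\[
p_t(x,y)\lesssim t^{-d/2}e^{-c|x-y|/\sqrt t},\qquad t\ge1,
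\]
valid for uniformly elliptic conductances, see \cite{CKS87} and \cite{SZ97}.

(1) Let $\e=t^{-1/2}$. Then $e^{-t\A}=F(G)$ and $e^{-t\A^0}=F(G^0)$, where $F\in C_c^\infty(\R)$ equals $e^{1-1/s}$ on $(0,1]$. The operators $G$ and $G^0$ are self-adjoint, so Fourier inversion and Duhamel's formula give $\|F(G)-F(G^0)\|\lesssim E(\e)$.

Let $H_tf(y)=\mathbf Ef(y+B_t)$. Define $\Gamma_t$ in the same way, with $B_t$ rounded to the nearest lattice point. The symbols of $e^{-t\A^0}$ and $\Gamma_t$ both equal $e^{-tA^0\xi\cdot\xi}+O(t^{-1/2})$, by Taylor expansion and Poisson summation respectively. Hence
\[
\|e^{-t\A}-\Gamma_t\|_{L_2\to L_2}\lesssim\varkappa(t^{-1/2}).
\]

Let $W(t)$ be the supremum of the left side in (1) over $x$ and $f$. On $\Z^d$,
\[
e^{-2t\A}f-H_{2t}f=e^{-t\A}(e^{-t\A}-H_t)f+(e^{-t\A}-H_t)H_tf.
\]
The last term is at most $W(t)$. In the first, replace $H_t$ by $\Gamma_t$, at a cost $O(1)$. To estimate the result at $x$, assume that $f(x)=0$ and cut $f$ off at distance $C\sqrt t\ln t$ from $x$. The far part contributes $O(1)$. The near part has $L_2$-norm $O((\sqrt t\ln t)^{1+d/2})$, and $\|e^{-t\A}\|_{L_2\to L_\infty}\lesssim t^{-d/4}$. Thus
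\[
W(2t)\le W(t)+Ct^{1/2}\varkappa(t^{-1/2})\ln^{1+d/2}t,\qquad t\ge2.
\]
Since $W\lesssim1$ on $[0,4]$, iteration and \eqref{slow} prove (1).

(2) Divide $[0,t]$ into $k\asymp\varkappa(t^{-1/2})^{-2/3}$ equal intervals. By Kantorovich duality and the Markov property, the successive increments of $X$ and $B$ can be coupled with mean error at most $W(t/k)$ each. The oscillation of either process on one interval has exponential tails at scale $(t/k)^{1/2}$. So the left side in (2) is $O(kW(t/k)+(t/k)^{1/2}\ln t)$. Now use (1) and \eqref{slow}.

(3) By \eqref{H} and \eqref{K}, $\pi-\av\pi=O(R^{-\beta})+\Div h$ with $|h|\lesssim R$. The spectral theorem gives $\|\nabla p_s(x,\cdot)\|_{L_2}\lesssim s^{-1/2-d/4}$. Together with the tail bound, this yields $\|\nabla p_s(x,\cdot)\|_{L_1}\lesssim s^{-1/2}\ln^{d/2}s$ for $s\ge2$. Taking $R\asymp s^{1/4}$, we get
\[
|\mathbf E\pi(X_s)-\av\pi|\lesssim s^{-\tau},\qquad\tau=\beta_0/4,
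\]
uniformly in the starting point.

By the Markov property, $I_s=\int_0^s(\pi(X_{s'})-\av\pi)\,ds'$ satisfies $\mathbf EI_s^2\lesssim s^{2-\tau}$. Since $I$ is Lipschitz and $I_0=0$, we have $\max_{s\le t}|I_s|^3\lesssim\int_0^tI_s^2\,ds$. If $J_s$ counts the jumps of $X$, then $J_s-\av\pi s-I_s$ is a martingale with variance $O(s)$. Hence
\[
\mathbf E\sup_{s\le t}|J_s-\av\pi s|\lesssim t^{1-\tau/3}.
\]
So, outside an event of probability $O(m^{-\tau/6})$, the $j$th jump occurs at time $j/\av\pi+O(m^{1-\tau/6})$ for all $j\le m$. Now (3) follows from (2), with $t=2m/\av\pi$, and the modulus of continuity of $B$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{low1}]
Theorem~\ref{main} holds for $A=(1+tf)I$ uniformly in complex $t$ with $|t|\le1/2$. By Lemma~\ref{energy}, $N_R$ and $A_R$ are holomorphic in $t$, and then so is the uniform limit $A^0$. Since $\|\nabla N_R\|_R\lesssim|t|$ and $\av{\nabla N_R}=0$, we have $A^0=(1+t\av f)I+O(|t|^2)$.

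Take $\e=1/L$. The function $t\mapsto G-G^0$ is holomorphic, is $O(L^{-\beta})$ and vanishes at $0$. Its derivative at $0$ is
\[
T=L^2(I-L^2\Delta)^{-1}\Div(f-\av f)\nabla(I-L^2\Delta)^{-1}.
\]
Cauchy's estimates give $E(1/L)\ge|t|\|T\|-C|t|^2L^{-\beta}$ for $|t|\le1/4$.

By the definition of $T$, for $u,v\in H^2(\R^d)$,
\[
L^2\Bigl|\int(f-\av f)\nabla u\cdot\nabla v\Bigr|\le\|T\|\,\|(I-L^2\Delta)u\|_{L_2}\|(I-L^2\Delta)v\|_{L_2}.
\]
Let $\zeta$ be a smooth cutoff at scale $L$ that equals $1$ on $Q_{3L}$. Then
\[
\phi_L=\nabla(\zeta x_1)\cdot\nabla(x_1\phi_L)-\nabla(\zeta x_1^2/2)\cdot\nabla\phi_L.
\]
Applying the previous inequality to translates of these two pairs gives $\|P_Lf-\av f\|_{L_\infty}\lesssim\|T\|$. The theorem follows for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low2}]
We construct $a$ on $\R^2$. For $d>2$ it is taken independent of the other variables. At each scale there will be two tiles with the same short-range statistics and different conductivities. In Steps 3 and 4 all constants are absolute.

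\emph{Step 1: construction.} Let $\delta\in(0,1)$ be small and $R_0$ large. Let $m_k$ be the least odd integer not smaller than $R_k^{\nu-1}$, and set $\ell_k=m_kR_k$ and $R_{k+1}=11\ell_k$. These lengths need not be powers of two. Note that $R_k^\nu\le R_{k+1}\le33R_k^\nu$.

The tiles $T_k^\pm$ are functions on $[-R_k/2,R_k/2]^2$. We start with $T_0^-=1$ and $T_0^+=1+\delta$. To define $T_{k+1}^\pm$, divide its square into blocks of side $\ell_k$ indexed by $\{-5,\dots,5\}^2$. Mark the blocks $(1,0)$ and $(-1,0)$ in $T_{k+1}^+$, and the blocks $(2,0)$ and $(-2,0)$ in $T_{k+1}^-$. Fill the marked blocks with copies of $T_k^+$ and all the others with copies of $T_k^-$.

Then $T_{k+1}^-$ extends $T_k^-$, and we let $a$ be the union of the $T_k^-$. For every $k$, this function is made of copies of $T_k^\pm$ centered at the points of $R_k\Z^2$.

\emph{Step 2: block averages.} Let $f$ be $\rho$-local with $|f|\le1$, and let $k$ be the least index with $2\rho\le\ell_k$. Then $R_{k+1}\le K'\rho^\nu$, with $K'$ depending only on $R_0$ and $\nu$.

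Consider the blocks of side $\ell_k$. The unmarked ones are identical, and a square $Q_\rho(x)$ overlaps at most one marked block. Hence
\[
f=f_0+\sum_zf_1(\cdot-z),
\]
where $f_0$ is $\ell_k\Z^2$-periodic, $f_1$ is supported in $Q_{\ell_k}$, and $z$ runs over the centers of the marked blocks. Each tile of level $k+1$ has two marked blocks, both away from its boundary. So $f$ has the same integral over all these tiles. Its averages over squares of side $L$ thus converge with error $O(R_{k+1}/L)$, which is \eqref{block} with $\beta=1$.

\emph{Step 3: reiteration.} Let $B_k^\pm$ be the effective matrix of the periodic extension of $T_k^\pm$. It lies between $I$ and $(1+\delta)I$. It is diagonal, because the tiles are even in each variable. Set $D_k=B_k^+-B_k^-$.

Rescale $T_{k+1}^\pm$ to a coefficient $\tilde a$ on the torus $\R^2/11\Z^2$. Let $\chi^\pm$ be the indicator of its marked blocks. Let $C^\pm$ be the effective matrix of $\tilde B=B_k^-+\chi^\pm D_k$. We claim that, for some $\tau\in(0,1)$,
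\begin{equation}\label{reit}
|B_{k+1}^\pm-C^\pm|\lesssim m_k^{-\tau}.
\end{equation}

Let $u-x_i$ and $v-x_j$ be periodic, with $\Div\tilde a\nabla u=0$ and $\Div\tilde B\nabla v=0$. The $(i,j)$ entry of $B_{k+1}^\pm-C^\pm$ is the mean of $(\tilde a-\tilde B)\nabla v\cdot\nabla u$. On each block, $\tilde a$ has period $1/m_k$ and effective matrix $\tilde B$. So there
\[
\tilde a(e_l+\nabla\psi_l)-\tilde Be_l=\nabla^\perp\sigma_l,
\]
with periodic $\psi_l$ and $\sigma_l$ of $L_2$-norm $O(1/m_k)$. Consequently
\[
(\tilde a-\tilde B)e_l\cdot\nabla u=-\Div(\sigma_l\nabla^\perp u+\psi_l\tilde a\nabla u).
\]
Let $\zeta$ be a cutoff that vanishes within distance $s$ of the edges of the blocks and equals $1$ beyond distance $2s$. Interior estimates for constant coefficients give $|\nabla(\zeta\nabla v)|\lesssim s^{-2}$. So $\zeta\nabla v$ contributes $O(s^{-2}/m_k)$ to the mean. By Meyers' theorem \cite{Me63}, $\|\nabla v\|_{L_p}\lesssim1$ for some $p>2$. So $(1-\zeta)\nabla v$ contributes $O(s^{1/2-1/p})$. Taking $s\asymp m_k^{-1/3}$ proves \eqref{reit}.

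\emph{Step 4: the difference is squared.} The corrector $\psi$ of $\tilde B$ in a unit direction $e$ solves $-\Div\tilde B\nabla\psi=\Div\chi^\pm D_ke$. Since $|\tilde B-I|\le\delta$, its gradient equals $\nabla(-\Delta)^{-1}\Div\chi^\pm D_ke$ up to $O(\delta|D_k|)$ in $L_2$. Therefore
\begin{gather*}
C^\pm=B_k^-+\tfrac2{121}D_k-D_k\Gamma^\pm D_k+O(\delta|D_k|^2),\\
\Gamma^\pm=\sum_{\xi\ne0}|\hat\chi^\pm(\xi)|^2\frac{\xi\otimes\xi}{|\xi|^2},
\end{gather*}
where $\xi\in(2\pi/11)\Z^2$.

The matrices $\Gamma^\pm$ are diagonal and have equal traces. Write $\chi^\pm=\chi_1^\pm(x_1)\chi_2(x_2)$ and sum over $\xi_1$ first. This represents $\Gamma_{22}^\pm$ as a combination, with nonnegative weights that do not depend on the sign and are not all zero, of the integrals
\[
\iint\cosh\bigl(\xi_2(11/2-|s-t|)\bigr)\chi_1^\pm(s)\chi_1^\pm(t)\,ds\,dt,\qquad\xi_2\ne0.
\]
Pairs $s,t$ in the same block contribute equally for both signs. For pairs in different blocks, $|s-t|\in[1,3]$ for the sign $+$, and $|s-t|\in[3,5]$ for the sign $-$. The kernel is strictly decreasing in $|s-t|$ on $[0,11/2]$. So $\Gamma^+-\Gamma^-=\diag(-g,g)$ with an absolute constant $g\in(0,1)$.

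Fix a small enough $\delta$. As $D_k$ is diagonal, we obtain, in the operator norm,
\[
|D_{k+1}|\ge\tfrac g2|D_k|^2-Cm_k^{-\tau}.
\]
Let $d_k=\frac4g(g\delta/4)^{2^k}$, so that $d_0=\delta$ and $d_{k+1}=\frac g4d_k^2$. Since $\nu\ge2$, we have $m_k\ge R_k\ge R_0^{2^k}$. So $Cm_k^{-\tau}\le d_{k+1}$ for all $k$ if $R_0$ is large. By induction,
\[
|D_k|\ge d_k\ge\exp(-C_12^k),
\]
with $C_1$ absolute.

\emph{Step 5: the resolvent.} Take $\e=1/\ell_k$ and pass to the variables $\e x$. The medium then contains unit cubes on which it has period $1/m_k$ and effective matrix $B_k^+$, and others with $B_k^-$. For $d>2$ these are the upper left blocks of the effective matrices. So on one such cube the effective matrix $B$ satisfies $|B-A^0|\ge d_k/2$.

Let $v$ be a translate of a fixed nonzero smooth function, supported in this cube, and let $f=v-\Div B\nabla v$. The classical first-order approximation to $v$ is also supported in the cube. It solves $(\A^\e+I)u=f$ up to $O(1/m_k)$ in $H^{-1}(\R^d)$, see \cite[Chapter~1]{ZhKO94}. Hence
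\[
\|(\A^\e+I)^{-1}f-v\|_{L_2}\le C/m_k.
\]
On the other hand,
\[
(\A^0+I)^{-1}f-v=(\A^0+I)^{-1}\Div(A^0-B)\nabla v.
\]
The matrix $A^0-B$ is symmetric and $\hat v\ne0$ almost everywhere, so the norm of this function is at least $c|A^0-B|$. Since $1/m_k=o(d_k)$, we get $E(\e)\ge cd_k$ for large $k$.

Finally, $\ell_k\ge R_0^{\nu^k}$, so $2^k\le(|\ln\e|/\ln R_0)^\gamma$. It remains to take $R_0$ so large that $C_1(\ln R_0)^{-\gamma}<\alpha$.
\end{proof}

\appendix

\section{An estimate for the negative norm}

The next lemma is a form of the multiscale Poincar\'e inequality of \cite{AKM17}.

\begin{lem}\label{app}
For bounded $f$,
\[
\|f\|_{-1,L}\lesssim L^{-1}\|f\|_{L_\infty}+\Bigl(\sum_{r\le L}(r/L)^2\|P_rf\|_{L_\infty}^2\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
As in \eqref{K}, $I-\M_r^2=\Div\K_r'$, where $\K_r'$ is convolution with a vector measure of total variation $O(r)$ supported in $Q_{Cr}$. The symbol of $I-\M_r^2$ is even and vanishes at $0$, so this measure has total mass zero. The symbol of $\K_r'P_r$ is therefore $O(r\min\{r|\xi|,(r|\xi|)^{-1}\})$. Write
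\[
f=(I-P_1^2)f+\Div\sum_{r<L}(\K_r'P_r)P_rf+P_L^2f.
\]
The first and last terms obey the required bound. To estimate the sum on $Q_L(x)$, we may replace each $P_rf$ by its restriction to $Q_{CL}(x)$. Since $\sum_r\min\{r|\xi|,(r|\xi|)^{-1}\}^2\lesssim1$, Plancherel's theorem and the Cauchy--Schwarz inequality bound the squared $L_2$-norm of the sum by $CL^d\sum_rr^2\|P_rf\|_{L_\infty}^2$.
\end{proof}

\end{document}
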